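# The Zakharov–Kuznetsov limit of the Euler–Poisson system for arbitrary data and beyond the natural time scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Zakharov–Kuznetsov (ZK) equation has been justified as the long-wave limit of the magnetized Euler–Poisson system for well-prepared data and times $O(1/\varepsilon)$. We remove both restrictions on $\mathbb R^3$. Arbitrary data split into two ZK waves and a linear cyclotron wave up to times of order $\varepsilon^{-1}|\log\varepsilon|$, with an error bound that is sharp on the ZK time scale. Smooth solutions exist up to time $\varepsilon^{-1-\sigma}$, and on that whole interval they follow the limit equations up to a forcing of small total mass. All estimates are uniform in the ion temperature.

## 1. Introduction

### 1.1 Known results

Fix $a,\alpha_0>0$ and let $0\le\alpha\le\alpha_0$. Put $\delta=\sqrt\varepsilon$, $c=\sqrt{1+\alpha}$ and $\mathbf e=(1,0,0)$. In long-wave variables, the Euler–Poisson system on $\mathbb R^3$ is
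$$
\begin{cases}
\partial_tn+\nabla\cdot((1+\varepsilon n)v)=0,\\
\partial_tv+\varepsilon v\cdot\nabla v+\nabla\phi+\alpha\dfrac{\nabla n}{1+\varepsilon n}+\dfrac a\delta\,\mathbf e\wedge v=0,\\
-\varepsilon^2\Delta\phi+e^{\varepsilon\phi}-1=\varepsilon n.
\end{cases}\tag{1}
$$

Lannes, Linares and Saut [LLS] proved existence up to time $T/\varepsilon$ for some $T>0$. For data built from one ZK profile, they bounded the square of the approximation error by $C\varepsilon^{3/2}t$. Pu [Pu] obtained an error $O(\varepsilon)$ on $[0,T/\varepsilon]$ for data prepared to higher order. His result allows any fixed $T$, since ZK is globally well posed [MP, HK]. To my knowledge these are the best results for (1). Both approximation theorems concern a single wave with transverse velocity $O(\delta)$.

Related results include the following.

- The derivation of ZK from Vlasov–Poisson is in [Ha].
- The one-dimensional KdV limit is in [GP]. A two-way version is due to Liu and Yang; see the account in [LLP].
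- Hong and Jang [HJ] reached logarithmically extended times in the KdV limits of the one-dimensional Boussinesq and FPUT models.
- The global results [GPa, EJW] concern small data without magnetic field.

### 1.2 New results

Write $x=(x_1,x_\perp)$, $v=(v_1,v_\perp)$, $J(v_2,v_3)=(-v_3,v_2)$, $\nabla^\perp=J\nabla_\perp$ and $D=-i\nabla$. A *profile* is a triple $Z=(z_+,z_-,w)$, with values in $\mathbb R\times\mathbb R\times\mathbb R^2$, that solves the decoupled equations
$$
\partial_tz_\pm\pm\partial_1\Big(cz_\pm+\frac{\varepsilon c}2z_\pm^2+\frac\varepsilon{2c}\Big(\Delta+\frac{c^4}{a^2}\Delta_\perp\Big)z_\pm\Big)=0,\tag{2}
$$
$$
\partial_tw+\delta^{-1}\Omega_4(\delta D)Jw=0,\qquad
\Omega_4(\zeta)=a+\frac{|\zeta_\perp|^2}{2a}\Big(c^2-|\zeta|^2+\frac{c^4}{a^2}\big(\zeta_1^2-\tfrac14|\zeta_\perp|^2\big)\Big).\tag{3}
$$
In the variables $(\varepsilon t,x_1\mp ct,x_\perp)$, equation (2) is a ZK equation independent of $\varepsilon$. Its magnetic term contains $\Delta_\perp$, where the arXiv version of [LLS] has $\Delta$. The coefficients are derived in Section 4.

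Define
$$
\mathcal TZ=\Big(z_++z_-+\tfrac\delta a\nabla^\perp\!\cdot w,\ \ c(z_+-z_-),\ \ w+\tfrac{\delta c^2}a\nabla^\perp(z_++z_-)\Big).
$$
Its approximate inverse $\mathcal T'(n,v)=(z_+,z_-,w)$ is given by
$$
z_\pm=\tfrac12\big(n-\tfrac\delta a\nabla^\perp\!\cdot v_\perp\pm v_1/c\big),\qquad w=v_\perp-\tfrac{\delta c^2}a\nabla^\perp n.
$$
With $M_0=1-\varepsilon\Delta$ and $\tilde M_0=1+\alpha M_0$, we use the norm
$$
\|(n,v)\|_s^2=\langle\tilde M_0n,n\rangle_{H^s}+\langle M_0v,v\rangle_{H^s}.
$$
It is equivalent to the norm of [LLS] and dominates the $H^s$ norm.

Throughout, $k\ge3$ is an integer, $m=k+13$, and $R>0$ is arbitrary. The data may depend on $\varepsilon$. The positive constants $C,\kappa,\varepsilon_0$ may depend on $a,\alpha_0,k,R$, and on $\eta$ or $s$ where these appear. They do not depend on $\varepsilon$ or $\alpha$.

**Theorem 1 (arbitrary data, sharp error).** Let $\|(n_0,v_0)\|_{H^{m+1}}\le R$ and $\varepsilon\le\varepsilon_0$. Let $Z$ be the profile with $Z(0)=\mathcal T'(n_0,v_0)$.

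(i) The solution of (1) exists for $0\le t\le\kappa\varepsilon^{-1}|\log\varepsilon|$, and on this interval
$$\|(n,v)(t)-\mathcal TZ(t)\|_k\le C\varepsilon\sqrt{1+t}\;e^{C\varepsilon t}.$$

(ii) The factor $\sqrt{1+t}$ can be omitted if $\|x_1(n_0,v_0)\|_{H^{m+1}}\le R$. It can also be omitted if two of $z_+(0),z_-(0),w(0)$ have $H^m$ norm at most $R\delta$.

(iii) In general the factor is necessary. There are $R,t_0,\tau_0,\kappa_0>0$ such that, whenever $t_0\le t\le\tau_0/\varepsilon$, some datum of norm at most $R$ has $\|(n,v)(t)-\mathcal TZ(t)\|_{L^2}\ge\kappa_0\varepsilon\sqrt t$.

**Theorem 2 (a power beyond the ZK time).** For $0<\eta\le1/4$ there is $\sigma=\sigma(k,\eta)>0$ with the following property. If $\|(n_0,v_0)\|_{H^{m+1}}\le R$ and $\varepsilon\le\varepsilon_0$, the solution of (1) exists on $[0,\varepsilon^{-1-\sigma}]$.

Moreover, there is a function $Z$ which is a profile between consecutive multiples of $t_1=\varepsilon^{-1}|\log\varepsilon|^{-3}$ and satisfies, with $Z(0-):=\mathcal T'(n_0,v_0)$,
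$$
\sup_{t\le\varepsilon^{-1-\sigma}}\|(n,v)-\mathcal TZ\|_k+\sum_{j}\|Z(jt_1+)-Z(jt_1-)\|_{H^m}\le\varepsilon^{1/2-\eta}.
$$

Thus $Z$ solves (2)–(3) with a forcing of total mass at most $\varepsilon^{1/2-\eta}$. We do not claim that a single unforced profile is accurate for so long.

We have not optimized $m$. If one accepts a slower rate, no extra derivatives are needed.

**Theorem 3 (low regularity).** Let $\|(n_0,v_0)\|_k\le R$, $s<k$ and $\varepsilon\le\varepsilon_0$. Let $Z$ be the profile with $z_\pm(0)=\frac12(n_0\pm v_{0,1}/c)$ and $w(0)=v_{0,\perp}$. Then the solution exists for $0\le t\le\kappa\varepsilon^{-1}|\log\varepsilon|$, and on this interval
$$\|(n,v)-(z_++z_-,\,c(z_+-z_-),\,w)\|_{H^s}\le\varepsilon^\kappa.$$

### 1.3 Method and quoted results

There are two main ingredients. The first is the bound $\int_0^T\|\nabla u\|_{L^\infty}\lesssim1+T$ for large solutions of ZK, which follows from a nonlinear smoothing estimate. The second is a local smoothing estimate for the quasilinear system (1). Short waves travel more slowly along $\mathbf e$ than the ZK waves, so they cross them too quickly to be amplified.

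Several ideas are borrowed. The symmetrizer is adapted from [LLS], and the monotone weight is Kato's [Ka]. Secular growth of order $\sqrt t$, and its absence for localized waves, are familiar from [La, SW]. Controlling Sobolev norms through sublinear increments is due to Bourgain [Bo]; see [CV] for two-dimensional ZK. Theorem 3 uses regularization in the spirit of [BS].

Apart from textbook inequalities, we use two results.

**(LWP)** [LLS, Theorems 2 and 4, applied after rescaling at fixed $\varepsilon,\alpha$.] Data with $\|(n_0,v_0)\|_k<\infty$ and $\varepsilon\|n_0\|_{L^\infty}\le1/4$ give a unique local solution of (1), continuous in $\|\cdot\|_k$. It continues as long as this norm stays bounded and $\varepsilon\|n\|_{L^\infty}\le1/4$.

**(HK)** [HK, Theorem 3.1 with $d=3$, $s=0$.] Let $\omega(\xi)=\xi_1|\xi|^2$, $S(\tau)=e^{i\tau\omega(D)}$ and $\|u\|_{X^{s,b}}=\|S(-\tau)u\|_{H^b_\tau H^s_x}$. There are $b\in(\frac12,1)$ and $b'\in(b-1,0)$ such that
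$$\|\partial_1(fg)\|_{X^{0,b'}}\lesssim\|f\|_{X^{0,b}}\|g\|_{X^{0,b}}.$$

We write $P_{\le K}$, $P_{>K}$ and $P_N$ for sharp frequency projections. Here $N\ge1$ is dyadic and $P_1=P_{\le1}$.

## 2. Estimates for the ZK equation

Pass to the moving frame and the time $\tau=\varepsilon t$. Reflections and dilations, bounded uniformly in $\alpha$, then turn (2) into
$$\partial_\tau u+\partial_1\Delta u=\partial_1(u^2).$$
The mass $\int u^2$ and the energy $\int(\frac12|\nabla u|^2+\frac13u^3)$ are conserved. By Gagliardo–Nirenberg they control the $H^1$ norm.

**Proposition 4.** Let $r\ge3$, $u_0\in H^r$ and $\|u_0\|_{H^1}\le R$. There are $\tau_R\in(0,1]$ and $C$, depending only on $R$ and $r$, such that:

(a) $\|u(\tau)\|_{H^r}\le Ce^{C\tau}\|u_0\|_{H^r}$ for $\tau\ge0$;

(b) $\|u(\tau)-S(\tau)u_0\|_{H^r}\le C\|u_0\|_{H^{r-1/40}}$ for $0\le\tau\le\tau_R$;

(c) $\|\nabla u\|_{L^2([0,\tau_R];L^\infty)}\le C\log(2+\|u_0\|_{H^3})$;

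(d) $\int_0^T\|\nabla u\|_{L^\infty}\,d\tau\le C(1+\|u_0\|_{H^2})(1+T)$ for $T\ge0$.

We use the usual transference principle. If $b>1/2$, then any $f\in X^{0,b}$ can be written $f=\int e^{i\lambda\tau}S(\tau)f_\lambda\,d\lambda$ with $\int\|f_\lambda\|_{L^2}d\lambda\lesssim\|f\|_{X^{0,b}}$.

**Lemma 5.** For $1\le K\le N/8$ and $0\le\tau\le1$,
$$
\Big\|\int_0^\tau S(-\tau')P_N\partial_1(P_{\le K}f\cdot g)\,d\tau'\Big\|_{L^2}\lesssim K^{7/2}N^{-1/4}\log N\,\|f\|_{X^{0,b}}\|g\|_{X^{0,b}}.
$$

*Proof.* By transference and duality, it suffices to bound
$$
\iint\frac{|\xi_1'|\,f(\eta)g(\xi)h(\xi')}{\langle\omega(\xi')-\omega(\xi)-\omega(\eta)-\lambda\rangle}\,d\xi\,d\eta,\qquad\xi'=\xi+\eta,
$$
uniformly in $\lambda$, for nonnegative $f,g,h\in L^2$. The domain is $|\eta|\le K$, $|\xi|\sim|\xi'|\sim N$.

Partition frequency space into the cells
$$C_{ij}=\{iK^3\le\omega(\xi)<(i+1)K^3,\ \ jK\le|\xi_\perp|<(j+1)K\}.$$
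If $\xi\in C_{ij}$ and $\xi'\in C_{i'j'}$, then $|j-j'|\le1$ and $|i|,|i'|\lesssim N^3$. The denominator is then $\gtrsim\langle i'-i-\lambda K^{-3}\rangle$. Schur's test costs a factor $\log N$. It remains to bound the integral over one pair of cells, without the denominator, by $CK^{7/2}N^{-1/4}\|f\|_{L^2}\|g\|_{L^2}\|h\|_{L^2}$.

Since $\partial_1\omega\ge|\xi|^2$, each line parallel to $\mathbf e$ meets the relevant part of a cell in length $O(K^3N^{-2})$. We split the domain in two.

*Region 1: $|\xi_\perp\wedge\eta_\perp|\le N^{-1/2}|\xi_\perp|$.* Fix $\xi$. Then $\eta_\perp$ lies in a set of area $O(KN^{-1/2})$. Hence $\int|\xi_1'|^2d\eta\lesssim K^4N^{-1/2}$ over this region.

*Region 2: the complement.* Fix $\eta$ and use cylindrical coordinates for $\xi$. The pair $(\xi_1,|\xi_\perp|)$ lies in a set of area $O(K^4N^{-2})$. On each corresponding circle,
$$\omega(\xi')=\text{const}+2\xi_1'\,\xi_\perp\cdot\eta_\perp.$$
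This function is at most two-to-one, and in Region 2 its arclength derivative has modulus at least $2|\xi_1'|N^{-1/2}$. So the admissible arclength is $O(K^3N^{1/2}/|\xi_1'|)$. Hence $\int|\xi_1'|^2d\xi\lesssim K^7N^{-1/2}$.

Cauchy–Schwarz in each region finishes the proof. ∎

*Proof of Proposition 4.* The $X^{s,b}$ norms depend only on the modulus of the Fourier transform. Thus (HK) gives, for $s\ge0$,
$$\|\partial_1(fg)\|_{X^{s,b'}}\lesssim\|f\|_{X^{s,b}}\|g\|_{X^{0,b}}+\|f\|_{X^{0,b}}\|g\|_{X^{s,b}}.$$
The standard contraction argument [GTV, §2] yields $\tau_R$ and an extension of $u|_{[0,\tau_R]}$ with $\|u\|_{X^{s,b}}\lesssim\|u_0\|_{H^s}$ for $0\le s\le r$. By the $H^1$ bound, the same holds on every later interval of length $\tau_R$. This proves (a).

For large $N$, take $K=N^{1/20}$ and write
$$P_N(u^2)=P_N\big((P_{>K}u)^2\big)+2P_N(P_{\le K}u\cdot u).$$
Apply the bilinear estimate to the first term, using $\|P_{>K}u\|_{X^{0,b}}\lesssim K^{-1}$. Apply Lemma 5 to the second. This gives
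$$
\sup_{\tau\le\tau_R}\|P_N(u(\tau)-S(\tau)u_0)\|_{H^s}\lesssim N^{-1/20}\|u_0\|_{H^s},\qquad0\le s\le r.\tag{4}
$$
For bounded $N$ this is trivial. Taking $s=r-1/40$ and summing in $N$ proves (b).

Next we claim that, for $L\ge1$,
$$
\|S(\tau)P_{\le N}f\|_{L^2([0,L];L^\infty)}\lesssim\log(2LN)\|f\|_{L^2}.\tag{5}
$$
Insert smooth cutoffs in $\xi_1/N$ and $\xi_\perp/N$. The two-dimensional Schrödinger decay estimate bounds the kernel of the truncated group by
$$C\int_{|\xi_1|\le2N}\min(N^2,|\tau\xi_1|^{-1})\,d\xi_1.$$
Its integral over $|\tau|\le L$ is $O(\log^2(2LN))$. The $TT^*$ argument and Young's inequality give (5).

For (c), apply (5) and transference to $\nabla P_{\le N}u$. Use $\|\nabla P_{>N}u\|_{L^\infty}\lesssim N^{-1/2}\|u\|_{H^3}$ for the rest, and take $N\sim(2+\|u_0\|_{H^3})^2$.

For (d), let $\tau_j=j\tau_R$ and $I_j=[\tau_j,\tau_{j+1}]$. On $I_j$ put $d_j(\tau)=u(\tau)-S(\tau-\tau_j)u(\tau_j)$. The function $S(-\tau)P_Nd_j$ is $O(1)$ in $H^b(I_j;H^1)$. By (4), it is $O(N^{-1/20})$ in $L^2(I_j;H^1)$. Interpolate to an exponent in $(\frac12,b)$ and use (5). For some $\theta_1>0$,
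$$\int_{I_j}\|\nabla P_Nd_j\|_{L^\infty}\lesssim N^{-\theta_1}\log2N.$$
For $\tau\in I_j$ and $i\le j$ we have
$$u(\tau)=S(\tau-\tau_i)u(\tau_i)+\sum_{i\le l<j}S(\tau-\tau_{l+1})d_l(\tau_{l+1})+d_j(\tau).$$
So (4) and (5) give, on a block of $L$ intervals,
$$
\int_{\tau_i}^{\tau_{i+L}}\|\nabla P_Nu\|_{L^\infty}\lesssim L^{1/2}\log(2LN)\big(\|P_Nu(\tau_i)\|_{H^1}+LN^{-1/20}\big)+LN^{-\theta_1}\log2N.
$$
Let $T=L_*\tau_R$ with $L_*$ a positive integer. If $N^{1/20}\le L_*$, cover $[0,T]$ by at most $2L_*/L$ blocks with $L=\lceil N^{1/20}\rceil$. Otherwise use one block with $L=L_*$, together with $\|P_Nu_0\|_{H^1}\lesssim N^{-1}\|u_0\|_{H^2}$. In both cases
$$\int_0^T\|\nabla P_Nu\|_{L^\infty}\lesssim(1+\|u_0\|_{H^2})\,L_*\,(N^{-1/40}+N^{-\theta_1})\log2N.$$
Summing in $N$ proves (d). ∎

## 3. A localized energy estimate

From now on, $A$ is a parameter with $1\le A\le\varepsilon^{-1/20}$, and $\varepsilon$ is small. Put
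$$\ell=\varepsilon^{-1}\log(1+\varepsilon n),\quad\rho=e^{\varepsilon\ell},\quad\rho_e=e^{\varepsilon\phi},\quad M=\rho_e-\varepsilon\Delta,\quad\tilde M=\rho+\alpha M,\quad G=M_0^{-1}.$$
Differentiating the Poisson equation gives $M\partial\phi=\rho\,\partial\ell$ for any space or time derivative $\partial$. Thus $U=(\ell,v)$ solves $\mathcal PU=0$, where
$$\mathcal P=\partial_t+\varepsilon v\cdot\nabla+\mathcal L(\ell),$$
$$\mathcal L(\ell)(y_0,y)=\Big(\nabla\cdot y,\ \ \alpha\nabla y_0+M^{-1}(\rho\nabla y_0)+\tfrac a\delta\,\mathbf e\wedge y\Big).$$
If $\|U\|_k\lesssim A$, then $\|(n,v)-U\|_k\lesssim\varepsilon A^2$ by Moser's inequality.

**Elliptic bounds.** Suppose $\|\ell\|_{H^s}\lesssim A$ with $s\ge3$ an integer. The Poisson equation reads
$$\phi=G\ell+G(\mathcal N(\ell)-\mathcal N(\phi)),\qquad\mathcal N(f)=\varepsilon^{-1}(e^{\varepsilon f}-1-\varepsilon f).$$
It is solved by contraction in $H^s$.

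Let $\mathcal Y$ be $L^\infty$, $W^{1,\infty}$, or $H^j$ with $0\le j\le s$. Then $G$ is uniformly bounded on $\mathcal Y$, and $H^s$ functions are multipliers on $\mathcal Y$. Hence $M^{-1}=G(1+(\rho_e-1)G)^{-1}$, with the last factor uniformly bounded on $\mathcal Y$. For a second such function $\ell^a$, possibly zero, subtracting the equations gives
$$
\|\phi-\phi^a\|_{\mathcal Y}+\varepsilon^{-1}\|\rho-\rho^a\|_{\mathcal Y}+\varepsilon^{-1}\|\rho_e-\rho_e^a\|_{\mathcal Y}\lesssim\|\ell-\ell^a\|_{\mathcal Y}.\tag{6}
$$
We also record the identities
$$M^{-1}(\rho f)-f=M^{-1}[(\rho-\rho_e)f+\varepsilon\Delta f],\tag{7}$$
$$
M^{-1}(\rho f)-Gf=M^{-1}[(\rho-1)f-(\rho_e-1)Gf]=-M^{-1}[\varepsilon^2f\Delta\phi+\varepsilon(\rho_e-1)\Delta Gf].\tag{8}
$$

**The symmetrizer.** Let $\mathcal S=\operatorname{diag}(\tilde M,M)$. For $Y=(y_0,y)$ define the pointwise quantity
$$|Y|_\varepsilon^2=|Y|^2+\alpha\varepsilon|\nabla y_0|^2+\varepsilon|\nabla y|^2.$$
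With $\mu=|\nabla U|+|\nabla\phi|+|\partial_t\phi|$, we have
$$
\Big|\frac d{dt}\langle\mathcal SY,Y'\rangle-\langle\mathcal S\mathcal PY,Y'\rangle-\langle\mathcal SY,\mathcal PY'\rangle\Big|\lesssim\varepsilon\int\mu\,|Y|_\varepsilon|Y'|_\varepsilon.\tag{9}
$$
Indeed, the magnetic terms cancel. The other terms of $\mathcal L$ pair up as
$$\langle\tilde My_0,\nabla\cdot y'\rangle+\langle\tilde M\nabla y_0,y'\rangle=-\langle y_0\nabla(\rho+\alpha\rho_e),y'\rangle.$$
The transport terms are integrated by parts. Finally, $|\partial_{t,x}\rho|+|\partial_{t,x}\rho_e|\lesssim\varepsilon\mu$. As usual, Friedrichs mollification extends (9) to functions for which $Y$ and $\mathcal PY$ are bounded in $\|\cdot\|_0$.

Let $V=(\ell^a,v^a)$ be an approximate solution, with residual
$$\mathcal R=\partial_tV+\varepsilon v^a\cdot\nabla V+\mathcal L(\ell^a)V.$$
Put $W=U-V=(\dot\ell,\dot v)$ and $W_\beta=\partial^\beta W$. Write $(1+|\xi|^2)^j=\sum_{|\beta|\le j}c_{j\beta}\xi^{2\beta}$, and set
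$$E_j=\sum_{|\beta|\le j}c_{j\beta}\langle\mathcal SW_\beta,W_\beta\rangle=(1+O(\varepsilon A))\|W\|_j^2.$$

**Lemma 6.** Suppose $\|V\|_{H^{k+4}}+\|W\|_k\lesssim A$. For $0\le j\le k$,
$$
\begin{aligned}
\frac{dE_j}{dt}\lesssim\|W\|_j\Big[&\varepsilon\sum_{|\beta|\le j}\big\||\nabla V|\,|W_\beta|_\varepsilon\big\|_{L^2}+\varepsilon(\|W\|_{W^{1,\infty}}+\delta A)\|W\|_j\\
&+\varepsilon\|V\|_{H^{k+4}}\|W\|_{j-1}+\|\mathcal R\|_k\Big].
\end{aligned}\tag{10}
$$
The term with $j-1$ is absent when $j=0$. Moreover, for $|\beta|\le k$,
$$\|\mathcal PW_\beta\|_0\lesssim\varepsilon A\|W\|_k+\|\mathcal R\|_k.\tag{11}$$

*Proof.* Put $\Lambda=\|W\|_{W^{1,\infty}}+\delta A$. In $L^\infty$ we have $\nabla\ell=\nabla\ell^a+O(\Lambda)$ and $\partial_t\ell=-\nabla\cdot v^a+O(\Lambda)$. Applying (7) to $\nabla\ell^a$ and $\nabla\cdot v^a$ gives the pointwise bound
$$\mu+|\nabla\phi^a|\lesssim|\nabla V|+\Lambda.$$
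So the right side of (9), with $Y=Y'=W_\beta$, is bounded by the right side of (10).

Subtracting the equations for $U$ and $V$ gives
$$\mathcal PW_\beta=-\partial^\beta\mathcal R-\varepsilon[\partial^\beta,v]\cdot\nabla W-\varepsilon\partial^\beta(\dot v\cdot\nabla V)-(0,M^{-1}g_\beta),$$
where
$$g_\beta=[\partial^\beta,\rho]\nabla\dot\ell-[\partial^\beta,\rho_e]\nabla(\phi-\phi^a)+\partial^\beta\big((\rho-\rho^a)\nabla\ell^a-(\rho_e-\rho_e^a)\nabla\phi^a\big).$$
The pairing of $(0,M^{-1}g_\beta)$ with $\mathcal SW_\beta$ equals $\langle\partial^\beta\dot v,g_\beta\rangle$. For the other terms we use $|\langle\mathcal SY,Y'\rangle|\lesssim\int|Y|_\varepsilon|Y'|_\varepsilon$.

In the commutators, split each of $v,\rho,\rho_e$ into its approximate value and the difference. The terms containing a difference are $O(\varepsilon\|W\|_{W^{1,\infty}}\|W\|_j)$. This follows from (6) and Moser's inequality
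$$\|\partial^{\beta}f\,\partial^{\beta'}g\|_{L^2}\lesssim\|f\|_{L^\infty}\|g\|_{H^r}+\|g\|_{L^\infty}\|f\|_{H^r},\qquad r=|\beta|+|\beta'|.$$
We apply it to first derivatives, with $r\le j-1$, or with $r\le j$ in the parts of the norm weighted by $\delta$ or $\sqrt\alpha\,\delta$.

Expand all remaining terms by Leibniz' rule. They are of three kinds.

- The difference factor has top order, and its coefficient is pointwise $O(\varepsilon(|\nabla V|+|\nabla\phi^a|))$. In the pairing, we move this coefficient onto $|W_\beta|_\varepsilon$.
- The weighted derivative $\delta\nabla$ falls on the smooth coefficient. These terms are $O(\varepsilon\delta A\|W\|_j)$.
- The difference factor has lower order. These terms are $O(\varepsilon\|V\|_{H^{k+4}}\|W\|_{j-1})$.

This proves (10). Bounding all coefficients in $L^\infty$ gives (11). ∎

Suppose in addition that $\varepsilon t\le A$ and $\|W\|_{W^{1,\infty}}\le1$ on $[0,t]$. Gronwall's inequality and induction on $j$ give
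$$
\|W(t)\|_j\le CA^{2j}\exp\Big(C\varepsilon\int_0^t(1+\|\nabla V\|_{L^\infty})\Big)\Big(\|W(0)\|_j+\int_0^t\|\mathcal R\|_k\Big).\tag{12}
$$

## 4. The approximate solution

### 4.1 Linear analysis

The symbol of $\mathcal L(0)$ is $\delta^{-1}\mathsf L(\delta\xi)$, where
$$\mathsf L(\zeta)(y_0,y)=(i\zeta\cdot y,\ iq^2\zeta y_0+a\,\mathbf e\wedge y),\qquad q^2=\alpha+(1+|\zeta|^2)^{-1}.$$
Its characteristic polynomial is $X^4+(a^2+q^2|\zeta|^2)X^2+a^2q^2\zeta_1^2$. Near $\zeta=0$ the roots are $\pm i\Omega$ and $\pm i\lambda$. Here $\Omega$ is smooth and even, $\Omega(0)=a$, $\lambda=\zeta_1\gamma$ and $\gamma=aq/\Omega$. Taylor expansion gives
$$
\Omega=\Omega_4+O(|\zeta|^6),\qquad\gamma=c-\frac1{2c}\Big(|\zeta|^2+\frac{c^4}{a^2}|\zeta_\perp|^2\Big)+O(|\zeta|^4).\tag{13}
$$

Eigenvectors for $\pm i\lambda$ are
$$r_\pm=\Big(1,\ \pm\frac{q^2}\gamma,\ \frac{q^2(aJ\pm i\lambda)\,i\zeta_\perp}{a^2-\lambda^2}\Big).$$
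The spectral projection for $\pm i\Omega$ is $\Pi=-(\mathsf L^2+\lambda^2)/(\Omega^2-\lambda^2)$. Define
$$r_0w=\tfrac12\big(\Pi(0,0,w)-\Omega^{-1}\mathsf L\,\Pi(0,0,Jw)\big).$$
Since $\mathsf L^2\Pi=-\Omega^2\Pi$, we have $\mathsf Lr_0=r_0\Omega J$. Modulo $O(|\zeta|^2)$,
$$r_\pm=\big(1,\pm c,\tfrac{c^2}aJi\zeta_\perp\big),\qquad r_0w=\big(\tfrac1a(Ji\zeta_\perp)\cdot w,\,0,\,w\big).$$

The matrix $B=(r_+,r_-,r_0)$ is smooth and invertible on a fixed closed ball about $0$, and $B(-\zeta)=\overline{B(\zeta)}$. Let $\chi$ be the projection onto frequencies $\xi$ with $\delta\xi$ in this ball. Put
$$\mathcal B=B(\delta D)\chi,\qquad\mathcal K=\delta^{-1}\operatorname{diag}(i\lambda,-i\lambda,\Omega J)(\delta D)\,\chi.$$
Then $\mathcal K$ is skew-adjoint and $\mathcal L(0)\mathcal B=\mathcal B\mathcal K$. Comparing symbols gives
$$
\|(\mathcal B-\mathcal T)f\|_{H^s}+\|(\mathcal B\mathcal T'-1)f\|_{H^s}\lesssim\varepsilon\|f\|_{H^{s+2}}.\tag{14}
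$$

### 4.2 Interactions

Let $Z$ be a profile on $[0,t_*]$ such that
$$\sup_{t\le t_*}\|Z\|_{H^m}\le A,\qquad\varepsilon t_*\le A.\tag{15}$$
Put $Q(U)=v\cdot\nabla U$ and $\Gamma=(cz_+\partial_1z_+,\,-cz_-\partial_1z_-,\,0)$. Expanding in $\delta$, we obtain
$$\mathcal T'Q(\mathcal TZ)=\Gamma+F_{\rm mix}+F_{\rm osc}+O_{H^{k+1}}(\varepsilon A^2).\tag{16}$$
Each term of $F_{\rm mix}$ or $F_{\rm osc}$ is quadratic, has order $\delta^0$ or $\delta^1$, and contains at most two derivatives. The part $F_{\rm mix}$ collects the products of two different waves among $z_+,z_-,w$. The part $F_{\rm osc}$ consists of the following terms:

1. in the $w$ component, $\delta$ times terms quadratic in $z_+$ or quadratic in $z_-$;
2. in the $z_\pm$ components, $-\frac\delta{2a}(\nabla_\perp\cdot w)(\nabla^\perp\cdot w)$;
3. in the $w$ component, $w\cdot\nabla_\perp w$.

To check this list, first suppose that only $z=z_\pm$ is present. Since $\nabla^\perp z\cdot\nabla_\perp z=0$, we get $Q(\mathcal TZ)=(\pm cz\partial_1z,\,c^2z\partial_1z,\,O(\delta))$. This gives $\Gamma$ and item 1. If only $w$ is present, use
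$$\nabla^\perp\cdot(w\cdot\nabla_\perp w)=w\cdot\nabla_\perp(\nabla^\perp\cdot w)+(\nabla_\perp\cdot w)(\nabla^\perp\cdot w).$$

Define
$$Z^1(t)=-\int_0^te^{-(t-t')\mathcal K}\chi(F_{\rm mix}+F_{\rm osc})\,dt',\qquad V=\mathcal B(Z+\varepsilon Z^1),$$
and set $\Theta=A^3+\int_0^{t_*}\|F_{\rm mix}\|_{H^{k+4}}\,dt$.

**Proposition 7.** Under (15), we have $\Theta\lesssim A^6\sqrt{1+t_*}$, and hence $\varepsilon\Theta\lesssim\delta A^7$. On $[0,t_*]$,
$$\|V-\mathcal BZ\|_{H^{k+4}}+\|V-\mathcal TZ\|_{H^{k+4}}\lesssim\varepsilon\Theta,\qquad\|V\|_{H^{k+4}}\lesssim A,\qquad\|\mathcal R\|_k\lesssim\varepsilon^2A\Theta.$$

*Proof. Mixed terms.* Write $z_0=w$, $c_0=0$ and $c_\pm=\pm c$. For $i\in\{+,-,0\}$ set
$$\mathcal M_i(f)=\sum_{|\beta|\le k+6}\Big\|\sup_{t\le t_*}\|\partial^\beta f(t,x_1+c_it,\cdot)\|_{L^2_{x_\perp}}\Big\|_{L^2_{x_1}}.$$
For $i\ne j$ and $|\beta|+|\beta'|\le2$,
$$\|\partial^\beta f\,\partial^{\beta'}g\|_{L^2([0,t_*];H^{k+4})}\lesssim\mathcal M_i(f)\,\mathcal M_j(g).\tag{17}$$
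To see this, apply Leibniz' rule, and use $H^2(\mathbb R^2)\subset L^\infty$ on the factor with fewer derivatives. Then change variables from $(t,x_1)$ to $(x_1-c_it,\,x_1-c_jt)$.

Let $\mathcal K_\pm=\pm c\partial_1$ and $\mathcal K_0=(\frac a\delta-\frac{\delta c^2}{2a}\Delta_\perp)J$. The group $e^{-t\mathcal K_i}$ preserves the $L^2_{x_\perp}$ norm on each plane moving at speed $c_i$. Duhamel's formula therefore gives
$$\mathcal M_i(f)\lesssim\|f(0)\|_{H^{k+6}}+\int_0^{t_*}\|(\partial_t+\mathcal K_i)f\|_{H^{k+6}}\,dt.\tag{18}$$
Let $A_i=\sup_t\|z_i\|_{H^m}$. For $f=z_i$ the integrand is $O(\varepsilon AA_i)$, so $\mathcal M_i(z_i)\lesssim A^2A_i$. By (17) and Cauchy–Schwarz,
$$\Theta\lesssim A^3+A^4\sqrt{t_*}\,\sum_{i\ne j}A_iA_j.\tag{19}$$

*Oscillating terms.* Identify $\mathbb R^2$ with $\mathbb C$, so that $J=i$. Then $w=e^{-iat/\delta}\tilde w$ with $\|\partial_t\tilde w\|_{H^{k+6}}\lesssim\delta A$. On the range of $\chi$, each component of $\mathcal K$ has the form $i\nu'a/\delta+\mathcal K'$. For $z_\pm$ we have $\nu'=0$, and $\mathcal K'$ has symbol $O(|\xi|)$. For $w$ we have $\nu'=1$, and $\mathcal K'$ has symbol $O(\delta|\xi|^2)$.

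Each component of $F_{\rm osc}$ is a sum of terms $e^{-i\nu at/\delta}f$ with $\nu\ne\nu'$. In item 1, $\nu=0$. In item 3, $\nu\in\{0,2\}$. In item 2, $\nu=\pm2$, because
$$2(\nabla_\perp\cdot w)(\nabla^\perp\cdot w)=\operatorname{Im}\big[((\partial_2-i\partial_3)w)^2\big].$$
In every case $\|f\|_{H^{k+4}}\lesssim A^2$ and $\|(\partial_t+\mathcal K')\chi f\|_{H^{k+4}}\lesssim\delta A^2$. One integration by parts in time bounds the contribution to $Z^1$ by $C(\delta+\delta^2t_*)A^2\lesssim A^3$.

Hence $\|Z^1\|_{H^{k+4}}\lesssim\Theta$. Together with (14), this proves the bounds on $V$.

*Residual.* By (13), $\chi(\partial_t+\mathcal K)Z=-\varepsilon\chi\Gamma+O_{H^{k+1}}(\varepsilon^2A)$. By (16) and (14), the following then holds modulo $O_{H^{k+1}}(\varepsilon^2A^2)$:
$$(\partial_t+\mathcal L(0))V=-\varepsilon\mathcal B(\Gamma+F_{\rm mix}+F_{\rm osc})=-\varepsilon\mathcal B\mathcal T'Q(\mathcal TZ)=-\varepsilon Q(\mathcal TZ).$$
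Next, $\varepsilon\|Q(V)-Q(\mathcal TZ)\|_k\lesssim\varepsilon^2A\Theta$. Finally, (8) gives $\|(\mathcal L(\ell^a)-\mathcal L(0))V\|_k\lesssim\varepsilon^2A^2$. ∎

## 5. Proofs of Theorems 1 and 3

**Theorem 1(i).** Fix $t_*\le\kappa\varepsilon^{-1}|\log\varepsilon|$. By Proposition 4(a), condition (15) holds with $A=Ce^{C\varepsilon t_*}$. This is at most $\varepsilon^{-1/20}$ if $\kappa$ and $\varepsilon$ are small. The Sobolev norms of $w$ are conserved, so Propositions 4(d) and 7 give
$$\varepsilon\int_0^{t_*}(1+\|\nabla V\|_{L^\infty})\lesssim1+\varepsilon t_*.$$
By (14), $\|W(0)\|_k\lesssim\varepsilon$. As long as $\|W\|_k+\|W\|_{W^{1,\infty}}\le1$, estimate (12) yields
$$\|W\|_k\le Ce^{C\varepsilon t_*}(\varepsilon+\varepsilon^2t_*\Theta)\le C\varepsilon^{1/2-C\kappa}.\tag{20}$$
For small $\kappa$ this closes the bootstrap, and (LWP) continues the solution to $t_*$. Consequently
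$$\|(n,v)(t_*)-\mathcal TZ(t_*)\|_k\le Ce^{C\varepsilon t_*}\varepsilon\Theta.$$
The bound on $\Theta$ in Proposition 7 proves (i).

**Theorem 1(ii).** It suffices to show $\Theta\le Ce^{C\varepsilon t_*}$. If two waves are initially $O(\delta)$, then their $A_i$ are at most $C\delta e^{C\varepsilon t_*}$, and (19) applies.

In the weighted case, put $\tilde z_i=(x_1-c_it)z_i$. Up to a source $O_{H^{k+10}}(\varepsilon A^2)$, the function $\tilde z_0$ solves (3). Up to a source of the same size, $\tilde z_\pm$ solves (2) with the nonlinearity replaced by $\pm\varepsilon cz_\pm\partial_1\tilde z_\pm$. Thus, for $j\le k+10$,
$$\frac d{dt}\|\tilde z_i\|_{H^j}\lesssim\varepsilon\big(\|\nabla z_i\|_{L^\infty}\|\tilde z_i\|_{H^j}+A\|\tilde z_i\|_{H^{j-1}}+A^2\big),$$
with no middle term when $j=0$. This is justified by first truncating the weight. As in (12), we get $\|\tilde z_i\|_{H^{k+10}}\le Ce^{C\varepsilon t_*}$. Then (18) gives the same bound for $\mathcal M_i(\tilde z_i)$.

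Since $(c_j-c_i)t=(x_1-c_it)-(x_1-c_jt)$, estimate (17) now gives
$$\|(1+t)F_{\rm mix}\|_{L^2([0,t_*];H^{k+4})}\le Ce^{C\varepsilon t_*}.$$
Cauchy–Schwarz in time gives the required bound on $\Theta$.

**Theorem 1(iii).** Take a nonzero $f\in C_c^\infty$ supported in the unit ball. Take $g\in C_c^\infty$ equal to $1$ for $|x|\le2+2\sqrt{1+\alpha_0}$. For $1\le L\le1/\varepsilon$ let
$$g_L(x)=L^{-1/2}g(x_1/L,x_\perp),\qquad(n_0,v_0)=\mathcal T(f,g_L,0).$$
These data are uniformly bounded in every Sobolev space. Take $t_*=L$, so that $A=O(1)$.

Here $w=0$, and the $+$ component of $F_{\rm mix}$ is $-cz_-\partial_1z_+$ plus terms of order $\delta$. By (18),
$$\mathcal M_+\big(z_+-f(\cdot-ct\mathbf e)\big)+\mathcal M_-\big(z_--g_L(\cdot+ct\mathbf e)\big)\lesssim\varepsilon L.$$
For $t\le L$, the $+$ component of $e^{-t\mathcal K}\chi$ differs from translation by $ct\mathbf e$ by $O(\delta+\varepsilon L)$, as a map from $H^3$ to $L^2$. Using (17), we obtain
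$$Z^1_+(L,x+cL\mathbf e)=c\,\partial_1f(x)\int_0^Lg_L(x+2ct\mathbf e)\,dt+O_{L^2}\big(1+(\delta+\varepsilon L)\sqrt L\big).$$
On the support of $f$, the integral equals $\sqrt L$. By (14) and (20),
$$(n,v)(L)-\mathcal TZ(L)=\varepsilon\mathcal BZ^1(L)+O_{L^2}(\varepsilon+\varepsilon^2L^{3/2}).$$
Since $B$ is invertible, $\|\mathcal BZ^1\|_{L^2}\gtrsim\|Z^1\|_{L^2}$. The error is therefore $\gtrsim\varepsilon\sqrt L$ when $L$ is large and $\varepsilon L$ is small. ∎

**Theorem 3.** We may assume $s\ge11/4$. Take $A=\varepsilon^{-1/20}$ and $K=\varepsilon^{-1/(40m)}$. Let $Z^K$ be the profile with data $P_{\le K}Z(0)$. For small $\kappa$ it satisfies (15) with $t_*=\kappa\varepsilon^{-1}|\log\varepsilon|$. Build $V$ from $Z^K$.

Propositions 4 and 7, with conservation of mass, give
$$\|V(t)\|_k\le Ce^{C\varepsilon t},\qquad\varepsilon\int_0^t\|V\|_{W^{1,\infty}}\le C(1+\varepsilon t),$$
with $C$ independent of $K$. Also
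$$\|W(0)\|_0+\int_0^{t_*}\|\mathcal R\|_k\lesssim K^{-1}+\delta A^9\lesssim K^{-1}.$$

Assume as a bootstrap hypothesis that $\|W\|_{W^{1,\infty}}\le1$ and $\|W\|_k\le A$. Estimate (10), applied with the zero approximate solution, gives $\|U\|_k\le Ce^{C\varepsilon t}$. Hence $\|W\|_k\le Ce^{C\varepsilon t}$. Estimate (12) with $j=0$ gives $\|W\|_0\le CK^{-1}e^{C\varepsilon t}$. By interpolation,
$$\|W\|_s\le CK^{-(1-s/k)}\varepsilon^{-C\kappa}.$$
For small $\kappa$ this closes the bootstrap.

The $L^2$ energy estimate for a difference of ZK solutions and Proposition 4(d) give $\|Z-Z^K\|_{L^2}\le CK^{-1}e^{C\varepsilon t}$. Both profiles are $O(e^{C\varepsilon t})$ in $H^k$, so $Z-Z^K$ obeys the same $H^s$ bound as $W$. The remaining errors, including the terms of order $\delta$ in $\mathcal TZ^K$, are $O(\delta A^7)$. Decreasing $\kappa$ completes the proof. ∎

## 6. Proof of Theorem 2

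Set
$$K=\varepsilon^{-\eta/(m+4)}\le\varepsilon^{-1/80},\qquad A=K^{1/p_1},$$
where $p_1=p_1(k)$ is large. Below, $p$ denotes exponents that may change from line to line. They depend only on $k$, and in particular not on $p_1$. For small $\varepsilon$, constants are absorbed into $A^p$.

The key step is that a high-frequency error hardly grows during a time $t_1$.

**Proposition 8.** Let $Z$ be a profile on $[0,t_1]$ with $\sup_t\|Z\|_{H^m}\le A$ and $\|z_\pm(0)\|_{H^1}\le R'$. Suppose
$$U(0)=\mathcal BZ(0)+W^0,\qquad W^0=P_{>K}W^0,\qquad\|W^0\|_k\le d\le K^{-1}.$$
If $\varepsilon\le\varepsilon_0(R')$, the solution exists on $[0,t_1]$, and
$$\sup_{t\le t_1}\|U-\mathcal BZ\|_k\le(1+A^{-1})d+3K\delta.$$

*Proof.* Take $V$ from Proposition 7, so that $W(0)=W^0$. Put $\bar d=d+K\delta\le2/K$. Then
$$\|\mathcal R\|_k\le\varepsilon A^p\delta\le\varepsilon A^pK^{-1}\bar d.$$

*Step 1: the cyclotron wave disperses.* Let $w^0=e^{-t\mathcal K_0}w(0)$. By (3), $\|w-w^0\|_{H^3}\lesssim\delta^3t_1A\le\delta A$. Apply the two-dimensional $L^4$ Strichartz estimate for each $x_1$, and use $W^{1,4}(\mathbb R^3)\subset L^\infty$. This gives $\|\nabla w^0\|_{L^4_tL^\infty_x}\lesssim\delta^{-1/4}A$. Hence
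$$\varepsilon\int_0^{t_1}\|\nabla w\|_{L^\infty}\lesssim\varepsilon^{1/8}A\le K^{-1}.\tag{21}$$

*Step 2: preliminary bounds.* By Proposition 4(c),
$$\varepsilon\int_0^{t_1}\|\nabla z_\pm\|_{L^\infty}\lesssim(\varepsilon t_1)^{1/2}\log(2+A)\lesssim|\log\varepsilon|^{-1/2}.$$
So the exponential factor in (12) is bounded. Since $\|W^0\|_{k-1}\le d/K$, we obtain
$$\|W\|_k\le A^p\bar d,\qquad\|W\|_{k-1}\le A^pK^{-1}\bar d.\tag{22}$$
For large $p_1$ the first bound closes the bootstrap needed for (12). Thus the solution exists on $[0,t_1]$.

*Step 3: a weight following each ZK wave.* Fix a sign and define
$$h^0(x_1)=\sup\{|\nabla z_\pm(t,x_1'\pm ct,x_\perp)|:\ t\le t_1,\ |x_1'-x_1|\le1,\ x_\perp\in\mathbb R^2\}.$$
Sobolev's inequality on slabs gives $\|h^0\|_{L^2(\mathbb R)}\lesssim\mathcal M_\pm(z_\pm)\lesssim A^3$. Let $h_\pm$ be the convolution of $h^0$ with a smooth probability density supported in $[-1,1]$. Then $\|h_\pm\|_{H^3(\mathbb R)}\lesssim A^3$. Put
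$$h=h_\pm(x_1\mp ct),\qquad\psi=\pm\int_{-\infty}^{x_1\mp ct}h_\pm^2.$$
Then
$$|\nabla z_\pm|\le h,\qquad\partial_t\psi=-ch^2,\qquad\partial_1\psi=\pm h^2,\qquad\|\psi\|_{W^{3,\infty}}\le A^p.$$

*Step 4: local smoothing.* Let $Y=(y_0,y)=W_\beta$ with $|\beta|\le k$. We claim that
$$\varepsilon\int_0^{t_1}\big\||D|G^{1/2}(hY)\big\|_0^2\,dt\le A^p\bar d^{\,2}.\tag{23}$$

Apply (9) with $Y'=\psi Y$. By (11) and (22),
$$\frac d{dt}\langle\mathcal SY,\psi Y\rangle=\mathcal Q+O(\varepsilon A^p\bar d^{\,2}),\qquad\mathcal Q=\big\langle\mathcal SY,\,-ch^2Y+[\mathcal L(\ell),\psi]Y\big\rangle.$$
Put $\mathsf E=M^{-1}(\rho\nabla y_0)$. Since $[\psi,M]\mathsf E=\pm2\varepsilon h\,\partial_1(h\mathsf E)$, we have
$$[\mathcal L(\ell),\psi]Y=\pm\Big(h^2y_1,\ \ \alpha h^2y_0\mathbf e+M^{-1}\big(\rho h^2y_0\mathbf e+2\varepsilon h\,\partial_1(h\mathsf E)\big)\Big).$$
Therefore
$$\mathcal Q=-c\langle\mathcal SY,h^2Y\rangle\pm\Big(\langle\tilde My_0,h^2y_1\rangle+\langle\tilde My_1,h^2y_0\rangle-2\varepsilon\langle\partial_1(hy),h\mathsf E\rangle\Big).$$

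We simplify $\mathcal Q$ using three facts. First,
$$\langle Mf,h^2g\rangle+\langle Mg,h^2f\rangle=2\langle M(hf),hg\rangle-2\varepsilon\int(\partial_1h)^2fg.$$
Second, $M-M_0$ and $\tilde M-\tilde M_0$ are multiplications by functions of size $O(\varepsilon A)$. Third,
$$\|h\mathsf E-G\nabla(hy_0)\|_{L^2}\le A^p\|y_0\|_{L^2}.$$

To prove the third fact, note that the kernel of $G$ is $e^{-|x|/\delta}/(4\pi\delta^2|x|)$. Thus $|x|$ times the kernel of $G\nabla$ is uniformly bounded in $L^1$, and $[h,G\nabla]$ has norm $O(\|\nabla h\|_{L^\infty})$ on $L^2$. Also, by (8),
$$\mathsf E-G\nabla y_0=M^{-1}\big[\nabla((\rho-1)y_0)-y_0\nabla\rho-(\rho_e-1)G\nabla y_0\big].$$
This is $O(\delta A\|y_0\|_{L^2})$, because $M^{-1}\nabla$ and $G\nabla$ have norm $O(\delta^{-1})$ on $L^2$.

Combining the three facts, we get
$$\mathcal Q\le-c\|hY\|_0^2\pm2\big\langle(\tilde M_0\mathbf e+\varepsilon G\partial_1\nabla)(hy_0),\,hy\big\rangle+\varepsilon A^p\bar d\,\big(\bar d+\|\nabla(hy)\|_{L^2}\big).$$
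Now regard $M_0$ and $\tilde M_0$ as symbols in $\zeta=\delta\xi$. The operator in the middle term has symbol
$$\Big(\tilde M_0I-\frac{\zeta\zeta^T}{1+|\zeta|^2}\Big)\mathbf e.$$
This vector has length at most $\tilde M_0$, since $\tilde M_0\ge1$. As $\tilde M_0=q^2M_0$, all $X,X'\ge0$ satisfy
$$2\tilde M_0XX'\le q\,(\tilde M_0X^2+M_0X'^2).$$
Finally,
$$c-q=\frac{|\zeta|^2}{(c+q)(1+|\zeta|^2)}\ge\frac{|\zeta|^2}{2c(1+|\zeta|^2)}.$$
By Plancherel, the first two terms in the bound for $\mathcal Q$ sum to at most $-\frac\varepsilon{2c}\||D|G^{1/2}(hY)\|_0^2$. This norm controls $\|\nabla(hy)\|_{L^2}$, so Young's inequality gives
$$\mathcal Q\le-\frac\varepsilon{4c}\big\||D|G^{1/2}(hY)\big\|_0^2+\varepsilon A^p\bar d^{\,2}.$$
Integrate in time, using $|\langle\mathcal SY,\psi Y\rangle|\le A^p\bar d^{\,2}$ and $\varepsilon t_1\le1$. This proves (23).

*Step 5: conclusion.* Split $hY$ at frequency $K^{1/2}$. Since $\varepsilon K\le1$,
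$$\|hY\|_0^2\lesssim K^{-1}\big\||D|G^{1/2}(hY)\big\|_0^2+K\|hY\|_{-1}^2.$$
By (22), $\|hY\|_{-1}\le A^p\|W\|_{k-1}\le A^pK^{-1}\bar d$. Also $\|h|Y|_\varepsilon\|_{L^2}\lesssim\|hY\|_0+\delta A^p\bar d$. With (23) and Cauchy–Schwarz in time, these bounds give
$$\varepsilon\int_0^{t_1}\big\|h\,|W_\beta|_\varepsilon\big\|_{L^2}\,dt\le A^pK^{-1/2}\bar d.\tag{24}$$

By Proposition 7, we have the pointwise bound
$$|\nabla V|\lesssim h_+(x_1-ct)+h_-(x_1+ct)+\|\nabla w\|_{L^\infty}+\delta A^7.$$
Integrate (10) with $j=k$. The first term is controlled by (21), (22) and (24). By (22) and the bound on $\mathcal R$, the other terms contribute at most $A^pK^{-1}\bar d^{\,2}$. Hence
$$E_k(t)\le E_k(0)+A^pK^{-1/2}\bar d^{\,2}.$$
Since $E_k=(1+O(\varepsilon A))\|W\|_k^2$, it follows that $\|W\|_k\le(1+A^pK^{-1/2})\bar d$.

Choose $p_1\ge2p+2$, with $p$ the largest exponent that has occurred. Then $\|W\|_k\le(1+A^{-1})\bar d$. Adding $\|V-\mathcal BZ\|_k\le A^p\delta\le K\delta$ finishes the proof. ∎

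**Proof of Theorem 2.** Let $\theta=1/(40m)$ and $j_*=\lfloor A^{\theta/2}\rfloor$. At each time $jt_1$ with $0\le j<j_*$, put
$$W^j=U(jt_1)-\mathcal BZ(jt_1-),\qquad d_j=\|W^j\|_k.$$
We move the low frequencies of this error into the profile:
$$Z(jt_1+)=Z(jt_1-)+B(\delta D)^{-1}P_{\le K}W^j.$$
This is well defined because $\delta K$ is small. The jump is $O(K^md_j)$ in $H^m$. The remaining error is $P_{>K}W^j$, whose norm is at most $d_j$. We then evolve $Z$ by (2)–(3) for time $t_1$.

We check by induction on $j$ that Proposition 8 applies on each interval. Suppose it has applied on the first $j$ intervals.

*Size of the error.* By (14), $d_0\le K\delta$. Proposition 8 gives $d_{i+1}\le(1+A^{-1})d_i+3K\delta$ for $i<j$. Since $j_*\le A$,
$$d_j\le9(j+1)K\delta\le K^2\delta\le K^{-1}.$$
The jumps so far, including the one at $jt_1$, therefore have total $H^m$ norm at most $K^{m+3}\delta=o(1)$.

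*The $H^1$ bound.* The mass and energy of $z_\pm$ are constant between jumps. They are Lipschitz on bounded subsets of $H^1$. So they stay within $1$ of their initial values, which gives $\|z_\pm\|_{H^1}\le R'$ with $R'$ depending only on $R$.

*The $H^m$ bound.* The norm of $w$ is constant between jumps. The linear flow of (2) is unitary on $H^m$. By Proposition 4(b) and interpolation with $L^2$, the norm $\|z_\pm\|_{H^m}$ therefore increases by at most $CA^{1-\theta}$ on each interval. Throughout the next interval,
$$\|Z\|_{H^m}\le C+Cj_*A^{1-\theta}\le A.$$

This closes the induction. The solution exists up to time
$$j_*t_1\ge\varepsilon^{-1}A^{\theta/3}=\varepsilon^{-1-\sigma},\qquad\sigma=\frac{\eta}{120\,m(m+4)\,p_1}.$$
On this interval,
$$\|(n,v)-\mathcal TZ\|_k\le K^2\delta+C\varepsilon A^2.$$
Adding the total size of the jumps gives at most $K^{m+4}\delta=\varepsilon^{1/2-\eta}$. ∎
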